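\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{rigidity}{Geometric rigidity}
\newtheorem*{relaxation}{Relaxation}
\newtheorem*{selection}{Measurable selection}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fq}{\overline{\mathcal{F}}}
\newcommand{\e}{\varepsilon}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Qh}{Q^1_{\mathrm{hom}}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{small}}}
\newcommand{\Ef}{\mathcal{E}_{\mathrm{finite}}}
\newcommand{\Is}{I_{\mathrm{small}}}
\newcommand{\Ifin}{I_{\mathrm{finite}}}
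\newcommand{\wto}{\rightharpoonup}
\newcommand{\wtto}{\stackrel{2}{\rightharpoonup}}
\newcommand{\stto}{\stackrel{2}{\rightarrow}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step} #1. #2\par}

\title{\sc A short proof of high contrast homogenisation\\
for nonlinearly elastic composites under small loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherdantsev, Cherednichenko and Neukamm identified the two-scale
$\Gamma$-limit, at low energies, of a nonlinearly elastic body with soft
periodic inclusions. We give a short proof of their theorem. It rests on an
elementary pointwise inequality, which allows the \emph{a priori} estimate to be
applied to the difference between an arbitrary displacement and a recovery
sequence. This yields the lower bound and strong convergence at the same time,
without truncation or equi-integrability arguments. In particular, the
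two-scale expansion of almost minimisers holds with exponent $2$ instead of
$p<2$, and with no extra hypothesis on the inclusions. The limit with finite
strains in the inclusions then follows by classical relaxation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let an elastic body $\Omega\subset\R^d$ be made of a stiff matrix $\Omega^1_\e$
and an $\e$-periodic array $\Omega^0_\e$ of pores filled with a soft material.
For a fixed $\gamma>0$, a displacement $u$ that vanishes on $\partial\Omega$
stores the energy
\begin{equation}\label{energy}
 \mathcal E_\e(u)=\e^{2\gamma}\int_{\Omega^0_\e}W^0(I+\nabla u)\,dx
 +\int_{\Omega^1_\e}W^1(I+\nabla u)\,dx .
\end{equation}
Loads of size $m_\e$ lead to the rescaled functionals
$\varphi\mapsto m_\e^{-2}\mathcal E_\e(m_\e\varphi)$. The main theorem of
Cherdantsev, Cherednichenko and Neukamm \cite[Theorem~1]{CCN} says that in the
\textbf{small strain regime} $m_\e=o(\e^\gamma)$ these functionals are
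equi-coercive and $\Gamma$-converge to a quadratic two-scale energy. The same
paper derives an expansion of almost minimisers, and it treats the
\textbf{finite strain regime} $m_\e=\e^\gamma$, where the response of the pores
stays nonlinear. Our aim is a simpler proof of the main theorem and of these
companion results.

\paragraph{Summary and discussion of the proof.}
Let $\rho(H):=\dist(I+H,\SO(d))$. Suppose that $W(I+H)\ge c_0\rho^2(H)$, and that
$W$ has the quadratic expansion $Q(G)=\LL G:G$ at the identity. Our starting
point is that, for every $\eta>0$,
\begin{equation}\label{key}
 W(I+S+H)\ \ge\ Q(S)+2\,\LL S:H+c_0\,\rho^2(H)-\eta\bigl(|S|^2+|H|^2\bigr)
\end{equation}
for all sufficiently small $S$ and for \emph{all} $H$. We take for $S$ the
gradient of a smooth recovery sequence, and for $S+H$ the gradient of any other
sequence with the same weak limit. After rescaling and integration, the first
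term on the right gives the limit energy. The second tends to zero by the cell
equation. The third is exactly the quantity in the \emph{a priori} estimate, so
it controls the distance between the two sequences.

In \cite{CCN} the lower bound is obtained by identifying the two-scale limits
of the gradients, cutting off the set where they are large, and using lower
semicontinuity of convex functionals under two-scale convergence. The expansion
of almost minimisers has a separate proof. It relies on the decomposition lemma
for gradients, on Korn's inequalities in $L^p$, and on an assumed $L^p$ bound
for harmonic extensions. None of these ingredients is needed here. Apart from
textbook facts about $H^1$, our only external input in the small strain regime
is the geometric rigidity estimate of \cite{FJM}, which \cite{CCN} uses as well.

Theorems~\ref{T1} and~\ref{T2} below contain Theorem~1, Proposition~1 and
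Theorem~2 of \cite{CCN}, and they improve the exponent in the last of these to
$2$. Theorem~\ref{T3} is Theorem~3 of \cite{CCN} with one correction. The final
clause of that theorem, read literally, asserts strong convergence of the
gradients in the pores, and this can fail (Remark~\ref{R:counter}).

\paragraph{Methods and earlier work.}
We keep from \cite{CCN} the splitting of a displacement by harmonic extension,
the cell-by-cell use of rigidity in Lemma~\ref{L:apriori}, the ansatz and the
orthogonality argument in Lemma~\ref{L:approx}, and the decoupling of the energy
at finite strain. All of these are proved below. Two-scale convergence
\cite{Nguetseng,Allaire} is handled by periodic unfolding \cite{CDG}, and the
term linear in $H$ by the method of oscillating test functions \cite{MT}.

Linearisation by $\Gamma$-convergence goes back to \cite{DNP}, and it was
combined with homogenisation in \cite{MN}. Without high contrast, strong
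convergence of almost minimisers is studied in \cite{ADD,NR}. The closest
relative of \eqref{key} known to us is the convexity inequality for
$W+\mu\det$ at points near $\SO(d)$. It originates in \cite{FT,CDKM}, and
Neukamm and Sch\"affner \cite{NS} use it for quantitative homogenisation,
assuming that $W$ is smooth near $\SO(d)$ and grows at least like $|F|^d$.
Because the remainder in \eqref{key} is $\rho^2(H)$ rather than $|H|^2$, we need
neither these hypotheses nor a null Lagrangian, and we may weight the two
phases differently. Non-convex energies in soft inclusions are analysed in
\cite{CC}, on which the finite strain result of \cite{CCN} depends, and later
in \cite{DKP,DGP}. Unfolding and measurable selection are both used in
\cite{DKP}. We do not rely on the results of these three papers.

\paragraph{Organisation of the paper.}
Section~\ref{S:setup} fixes the setting, Section~\ref{S:main} contains the
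statements, and Section~\ref{S:proofs} the proofs.

\subsection{Notation}
\begin{itemize}
\item $d\ge2$, $Y:=(0,1)^d$, and $\e\le1$ runs through an arbitrary positive
 sequence tending to zero.
\item Displacements are $\R^d$-valued. The subscript $\#$ marks spaces of
 $Y$-periodic functions.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^d)$ or
 $L^2(\R^d\times Y)$. Functions on subsets are extended by zero.
\item The spaces $H^1_0$ carry the inner product
 $\langle\nabla u,\nabla v\rangle$.
\item Constants $c,C>0$, and those hidden in $\lesssim$, do not depend on $\e$
 or on the functions being estimated.
\end{itemize}

\section{Geometric and constitutive assumptions}\label{S:setup}

\noindent\textbf{The pores.}
Let $\Omega$ be a bounded Lipschitz domain. Let $Y^0$ be a non-empty open
Lipschitz set with $\overline{Y^0}\subset Y$ such that, as in \cite{CCN}, the
set $Y^1:=Y\setminus\overline{Y^0}$ is connected. An \emph{interior cell} is a
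cube $\e(\xi+Y)\subset\Omega$ with $\xi\in\Z^d$. The set $\Omega^0_\e$ is the
union of the pores $\e(\xi+Y^0)$ of all interior cells, and
$\Omega^1_\e:=\Omega\setminus\overline{\Omega^0_\e}$. We write $\chi^i_\e$ for
the indicator of $\Omega^i_\e$ and put
\[
 a_\e:=\e^\gamma\chi^0_\e+\chi^1_\e .
\]
Sobolev extension from $Y^1$, Poincar\'e's inequality and Dirichlet's principle
give the standard bound
\begin{equation}\label{ext}
 \|\nabla v\|_{L^2(Y)}\lesssim\|\nabla v\|_{L^2(Y^1)}
 \qquad\text{if $v\in H^1(Y)$ is harmonic in $Y^0$.}
\end{equation}

\noindent\textbf{The materials.}
The densities $W^0,W^1:\R^{d\times d}\to[0,\infty]$ are Borel functions. Except
where we say otherwise, both satisfy the following conditions.
\begin{itemize}
\item[(H1)] $W^i(I+G)\ge c_0\rho^2(G)$ for all $G$, where $c_0>0$.
\item[(H2)] There are a quadratic form $Q^i(G)=\LL^iG:G$, with $\LL^i$ symmetric,
 and a non-decreasing $r:[0,\infty)\to[0,\infty]$ with $r(0+)=0$, such that
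 $|W^i(I+G)-Q^i(G)|\le r(|G|)|G|^2$ for all $G$.
\end{itemize}
These are (W2) and (W3) of \cite{CCN}. Frame indifference, which is also assumed
there, will not be used.

\smallskip
\noindent\textbf{The rescaled energy.}
Given numbers $m_\e>0$, and with $\mathcal E_\e$ as in \eqref{energy}, let
\[
 E_\e(\varphi):=m_\e^{-2}\,\mathcal E_\e(m_\e\varphi),
 \qquad\varphi\in H^1_0(\Omega).
\]

\noindent\textbf{The cell problem.}
The effective density of the matrix is
\begin{equation}\label{cell}
 \Qh(F):=\min_{\psi\in H^1_\#}\int_{Y^1}Q^1(F+\nabla\psi)\,dy .
\end{equation}
Since $\rho(tG)/t\to|\sym G|$ as $t\downarrow0$, we have
$Q^1(G)\ge c_0|\sym G|^2$. A periodic function that is an infinitesimal rigid
motion on $Y^1$ is constant there. Hence, by Korn's inequality on $Y^1$, a
minimiser exists, and it is unique on $Y^1$ up to a constant. Its values in
$Y^0$ play no role. We denote by $\psi_F$ the minimiser that is harmonic in
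$Y^0$ and has mean zero over $Y$, which is the convention of \cite{CCN}. It
depends linearly on $F$. For $g^1\in H^1_0(\Omega)$ we define the corrected
gradient
\[
 \D g^1(x,y):=\nabla g^1(x)+\nabla_y\psi_{\nabla g^1(x)}(y).
\]
The periodic stress $\sigma_F:=1_{Y^1}\LL^1(F+\nabla\psi_F)$ satisfies
\begin{equation}\label{div}
 \operatorname{div}\sigma_F=0\quad\text{in }\R^d .
\end{equation}
To see this, test the Euler--Lagrange equation of \eqref{cell} with
$\sum_{\xi\in\Z^d}z(\cdot+\xi)$, where $z\in C_c^\infty(\R^d)$.

\section{Main results}\label{S:main}

\subsection{A priori estimate and two-scale convergence}

The unfolding operator $T_\e f(x,y):=f(\e\lfloor x/\e\rfloor+\e y)$ is a linear
isometry from $L^2(\R^d)$ into $L^2(\R^d\times Y)$, and it preserves products.
For $f_\e\in L^2(\Omega)$ we write $f_\e\wtto f$ if $T_\e f_\e\to f$ weakly, and
$f_\e\stto f$ if $T_\e f_\e\to f$ strongly. Directly from the definition,
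$T_\e\chi^i_\e\to1_{\Omega\times Y^i}$ almost everywhere, and
\begin{equation}\label{smooth}
 T_\e\bigl[\zeta(\cdot,\cdot/\e)\bigr]\to\zeta\quad\text{uniformly and in }L^2,
 \qquad\text{for }\zeta\in C_c^\infty(\Omega;C^\infty_\#).
\end{equation}
Such $\zeta$ are dense in $L^2(\Omega\times Y)$, and $T_\e f_\e$ vanishes where
$\dist(x,\Omega)>\sqrt d\,\e$. So $\wtto$ and $\stto$ are the usual weak and
strong two-scale convergence.

Let $P_\e$ be the orthogonal projection of $H^1_0(\Omega)$ onto
$H^1_0(\Omega^0_\e)$. We split $\varphi\in H^1_0(\Omega)$ as
\[
 \varphi=\e^{1-\gamma}\varphi^0+\varphi^1,\qquad
 \varphi^0:=\e^{\gamma-1}P_\e\varphi,\qquad
 \varphi^1:=\varphi-P_\e\varphi .
\]
Thus $\varphi^1$ equals $\varphi$ in the matrix and is harmonic in the pores.
Consider the Hilbert spaces
\[
 X^0:=L^2\bigl(\Omega;H^1_0(Y^0)\bigr),\qquad X:=X^0\times H^1_0(\Omega).
\]
If $u\in H^1_0(\Omega^0_\e)$, then $T_\e u\in X^0$ and
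$\nabla_yT_\e u=T_\e(\e\nabla u)$. Therefore
$J_\e\varphi:=(T_\e\varphi^0,\varphi^1)$ defines a linear map into $X$, with
$\|J_\e\varphi\|_X^2=\|\e\nabla\varphi^0\|^2+\|\nabla\varphi^1\|^2$. Moreover,
\begin{equation}\label{grad}
 T_\e(\e^\gamma\nabla\varphi)=\nabla_yT_\e\varphi^0+\e^\gamma T_\e\nabla\varphi^1,
 \qquad \|a_\e\nabla\varphi\|\le\sqrt2\,\|J_\e\varphi\|_X .
\end{equation}
For $g=(g^0,g^1)\in X$, the two notions of convergence of displacements used in
\cite{CCN} now read as follows.
\begin{itemize}
\item $\varphi_\e\wtto g$ means that $J_\e\varphi_\e\wto g$ in $X$. Equivalently,
 $\varphi^0_\e\wtto g^0$, $\e\nabla\varphi^0_\e\wtto\nabla_yg^0$, and
 $\varphi^1_\e\wto g^1$ in $H^1_0(\Omega)$.
\item $\varphi_\e\stto g$ means that in addition $T_\e\varphi^0_\e\to g^0$ in
 $X^0$, that is, $\varphi^0_\e\stto g^0$ and
 $\e\nabla\varphi^0_\e\stto\nabla_yg^0$.
\end{itemize}

\begin{lemma}\label{L:apriori}
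If both densities satisfy {\rm(H1)}, then for all $\varphi\in H^1_0(\Omega)$ and
all $m_\e>0$,
\[
 c\,\|J_\e\varphi\|_X^2\ \le\
 c_0\,m_\e^{-2}\bigl\|a_\e\rho(m_\e\nabla\varphi)\bigr\|^2\ \le\ E_\e(\varphi).
\]
\end{lemma}

\begin{lemma}\label{L:approx}
Let $g\in X$ and $0<h_\e\to0$. There are $\bphi_\e\in C_c^\infty(\Omega)$ with
\[
 \bphi_\e\stto g,\qquad \nabla\bphi^1_\e\stto\D g^1,\qquad
 h_\e\e^\gamma\|\nabla\bphi_\e\|_{L^\infty}\to0 .
\]
\end{lemma}

\subsection{The small strain regime $m_\e=o(\e^\gamma)$}

The limit energy is
\[
 \Es(g):=\int_\Omega\int_{Y^0}Q^0(\nabla_yg^0)\,dy\,dx
 +\int_\Omega\Qh(\nabla g^1)\,dx,\qquad g\in X .
\]
Parts (a)--(c) of the next result form the main theorem of \cite{CCN}. Part (d)
comes out of the proof of (b).

\begin{theorem}\label{T1}
Assume {\rm(H1)}, {\rm(H2)} and $m_\e=o(\e^\gamma)$.
\begin{enumerate}[(a)]
\item (Compactness). If $\limsup E_\e(\varphi_\e)<\infty$, then
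 $\varphi_\e\wtto g$ along a subsequence, for some $g\in X$.
\item (Lower bound). If $\varphi_\e\wtto g$, then
 $\liminf E_\e(\varphi_\e)\ge\Es(g)$.
\item (Recovery sequence). Every $g\in X$ admits a sequence $\bphi_\e\stto g$
 with $E_\e(\bphi_\e)\to\Es(g)$.
\item (Strong convergence). If $\varphi_\e\wtto g$ and
 $E_\e(\varphi_\e)\to\Es(g)$, then $\varphi_\e\stto g$ and
 $\nabla\varphi^1_\e\stto\D g^1$.
\end{enumerate}
\end{theorem}

Now let $\ell_\e\in L^2(\Omega)$ be body forces such that
\begin{equation}\label{loads}
 m_\e^{-1}\e^{1-\gamma}\chi^0_\e\ell_\e\stto\ell^0,\qquad
 m_\e^{-1}\ell_\e\wto\ell^1\ \text{ in }L^2(\Omega).
\end{equation}
(In \cite{CCN} the number $m_\e$ is moreover defined as a norm of $\ell_\e$. We
do not need this.) Put
\[
 I_\e(\varphi):=E_\e(\varphi)-m_\e^{-1}\langle\ell_\e,\varphi\rangle,\qquad
 L(g):=\langle\ell^0,g^0\rangle+\langle\ell^1,g^1\rangle,\qquad \Is:=\Es-L .
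\]
We call $\varphi_\e$ \emph{almost minimisers} if
$I_\e(\varphi_\e)\le\inf_{H^1_0(\Omega)}I_\e+o(1)$.

\begin{theorem}\label{T2}
Assume \eqref{loads} and the hypotheses of Theorem~\ref{T1}. Then $\Is$ has a
unique minimiser $g_*\in X$, and $\inf I_\e\to\Is(g_*)$. All almost minimisers
satisfy
\begin{equation}\label{strong}
 \varphi_\e\stto g_*,\qquad\nabla\varphi^1_\e\stto\D g^1_* .
\end{equation}
If $\varphi_{*,\e}\in H^1_0(\Omega)$ is any other sequence with the properties
\eqref{strong}, then
\begin{equation}\label{expansion}
 \|\varphi^0_\e-\varphi^0_{*,\e}\|
 +\|\e\nabla\varphi^0_\e-\e\nabla\varphi^0_{*,\e}\|
 +\|\varphi^1_\e-\varphi^1_{*,\e}\|_{H^1(\Omega)}\to0 .
\end{equation}
\end{theorem}

\subsection{The finite strain regime $m_\e=\e^\gamma$}

Here $W^1$ satisfies (H1) and (H2). The density $W^0$ satisfies (H1) and, in
place of (H2),
\begin{equation}\label{growth}
 W^0(F)\le C(1+|F|^2),\qquad |W^0(F+G)-W^0(F)|\le C(1+|F|+|G|)|G|
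\end{equation}
for all $F,G$. With $\mathcal QW^0$ the quasiconvex envelope of $W^0$, let
\[
 \Ef(g):=\int_\Omega\int_{Y^0}\mathcal QW^0(I+\nabla_yg^0)\,dy\,dx
 +\int_\Omega\Qh(\nabla g^1)\,dx,\qquad \Ifin:=\Ef-L .
\]

\begin{theorem}\label{T3}
Under these assumptions, and with $m_\e=\e^\gamma$, the following hold.
\begin{enumerate}[(a)]
\item (Lower bound). If $\varphi_\e\wtto g$ and $\varphi^0_\e\stto g^0$, then
 $\liminf E_\e(\varphi_\e)\ge\Ef(g)$.
\item (Recovery sequence). Every $g\in X$ admits a sequence with
 $\varphi_\e\wtto g$, $\varphi^0_\e\stto g^0$ and $E_\e(\varphi_\e)\to\Ef(g)$.
\item (Infima). If \eqref{loads} holds, then $\Ifin$ has a minimiser $g_*\in X$,
 and $\inf I_\e\to\Ifin(g_*)$. The sequence given by (b) for $g_*$ satisfies
 $I_\e(\varphi_\e)\to\Ifin(g_*)$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{S:proofs}

\subsection{Proofs of Lemmas~\ref{L:apriori} and~\ref{L:approx}:
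a priori estimate and approximation}

\begin{rigidity}[{\cite[Theorem~3.1]{FJM}}]
Let $U\subset\R^d$ be a bounded Lipschitz domain. For every $u\in H^1(U)$ there
is $R\in\SO(d)$ with
$\|I+\nabla u-R\|_{L^2(U)}\le C_U\|\rho(\nabla u)\|_{L^2(U)}$. The constant is
unchanged when $U$ is translated or dilated.
\end{rigidity}

\begin{proof}[Proof of Lemma~\ref{L:apriori}]
The second inequality is (H1). In the first we may take $m_\e=1$, because $J_\e$
is linear. The gradient of any $u\in H^1_0(\Omega)$ is orthogonal to the
constants, so rigidity in $\Omega$ gives
\begin{equation}\label{dirichlet}
 \|\nabla u\|\le\min_{R\in\SO(d)}\|I+\nabla u-R\|_{L^2(\Omega)}
 \lesssim\|\rho(\nabla u)\| .
\end{equation}
As $P_\e$ is an orthogonal projection and $\e^\gamma\le a_\e$ in $\Omega$, it
follows that
$\|\e\nabla\varphi^0\|\le\e^\gamma\|\nabla\varphi\|
\lesssim\|a_\e\rho(\nabla\varphi)\|$.

Next let $K=\e(\xi+Y)$ be an interior cell, and let $R$ be the rotation that
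rigidity provides for $\varphi$ on $K^1:=\e(\xi+Y^1)$. The map
$x+\varphi^1(x)-Rx$ is harmonic in the pore, so \eqref{ext} yields
\[
 \|\rho(\nabla\varphi^1)\|_{L^2(K)}\le\|I+\nabla\varphi^1-R\|_{L^2(K)}
 \lesssim\|I+\nabla\varphi-R\|_{L^2(K^1)}
 \lesssim\|\rho(\nabla\varphi)\|_{L^2(K^1)} .
\]
Outside the interior cells $\varphi^1=\varphi$. Summing the squares and applying
\eqref{dirichlet} to $\varphi^1$, we get
$\|\nabla\varphi^1\|\lesssim\|\chi^1_\e\rho(\nabla\varphi)\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:approx}]
For $u\in C_c^\infty(\Omega^0_\e)$ and $v\in C_c^\infty(\Omega)$ let
\[
 \Delta_\e(u,v):=\|T_\e u-g^0\|_{X^0}+\|v-g^1\|+\|T_\e\nabla v-\D g^1\|
 +h_\e\bigl(\|\e\nabla u\|_{L^\infty}+\|\nabla v\|_{L^\infty}\bigr).
\]
Take $\tilde g^0\in C_c^\infty(\Omega\times Y^0)$, extended periodically in $y$,
as well as $\tilde g^1\in C_c^\infty(\Omega)$ and
$\tilde\psi\in C_c^\infty(\Omega;C^\infty_\#)$. For small $\e$ the functions
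$u=\tilde g^0(x,x/\e)$ and $v=\tilde g^1(x)+\e\tilde\psi(x,x/\e)$ are admissible.
Hence, by \eqref{smooth},
\[
 \limsup_{\e\downarrow0}\,\inf\Delta_\e\le\|\tilde g^0-g^0\|_{X^0}
 +\|\tilde g^1-g^1\|+\|\nabla\tilde g^1+\nabla_y\tilde\psi-\D g^1\| .
\]
By density the right-hand side can be made arbitrarily small. We can thus choose
$u_\e,v_\e$ with $\Delta_\e(u_\e,v_\e)\to0$, and we set
$\bphi_\e:=\e^{1-\gamma}u_\e+v_\e$. The claim about the $L^\infty$ norm is then
immediate.

With $p_\e:=P_\e v_\e$ we have $\bphi^1_\e=v_\e-p_\e$ and
$\e\nabla\bphi^0_\e=\e\nabla u_\e+\e^\gamma\nabla p_\e$. The other claims
therefore follow once $\|\nabla p_\e\|\to0$. For a.e.\ $x$, the field
$\D g^1(x,\cdot)$ is the gradient of a function harmonic in $Y^0$, and
$T_\e\nabla p_\e(x,\cdot)$ is the gradient of a function in $H^1_0(Y^0)$. The two
are orthogonal, so
\[
 \|\nabla p_\e\|^2=\langle\nabla v_\e,\nabla p_\e\rangle
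 =\langle T_\e\nabla v_\e-\D g^1,T_\e\nabla p_\e\rangle
 \le\Delta_\e(u_\e,v_\e)\,\|\nabla p_\e\| .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T2}: small strains}

\begin{lemma}\label{L:key}
Let $W$ satisfy {\rm(H1)} and {\rm(H2)}, with quadratic form $Q(G)=\LL G:G$. For
every $\eta>0$ there is $s>0$ such that \eqref{key} holds whenever $|S|\le s$
and $H\in\R^{d\times d}$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ with $3r(2\delta)\le\eta$ and
$(2c_0+3|\LL|)\delta\le\eta$, and put $s:=\delta^2$.

If $|H|\le\delta$, then (H2) and (H1) give
\begin{align*}
 W(I+S+H)&\ge Q(S)+2\,\LL S:H+Q(H)-r(2\delta)|S+H|^2,\\
 Q(H)&\ge W(I+H)-r(2\delta)|H|^2\ge c_0\rho^2(H)-r(2\delta)|H|^2 .
\end{align*}
Inserting the second line into the first proves \eqref{key}.

If $|H|>\delta$, then $|S|\le\delta|H|$. Since $\rho$ is $1$-Lipschitz and
$\rho(H)\le|H|$, we have $\rho^2(S+H)\ge\rho^2(H)-2|S||H|$. Hence
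\[
 W(I+S+H)\ge c_0\rho^2(H)-2c_0\delta|H|^2,\qquad
 0\ge Q(S)+2\,\LL S:H-3|\LL|\delta|H|^2 .
\]
Adding these two inequalities proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (a) holds because, by Lemma~\ref{L:apriori}, $J_\e\varphi_\e$ is bounded in
the Hilbert space $X$. For the other parts fix $g\in X$, and take $\bphi_\e$ from
Lemma~\ref{L:approx} with $h_\e:=m_\e\e^{-\gamma}$. Then
$s_\e:=m_\e\|\nabla\bphi_\e\|_{L^\infty}\to0$. Let
\[
 B_\e(\varphi,w):=\e^{2\gamma}\int_{\Omega^0_\e}\LL^0\nabla\varphi:\nabla w\,dx
 +\int_{\Omega^1_\e}\LL^1\nabla\varphi:\nabla w\,dx .
\]

\step{1}{Proof of (c).}
Lemma~\ref{L:approx}, the identity in \eqref{grad} and the pointwise convergence
of $T_\e\chi^i_\e$ give
\begin{equation}\label{strains}
 \chi^0_\e\,\e^\gamma\nabla\bphi_\e\stto\nabla_yg^0,\qquad
 \chi^1_\e\nabla\bphi_\e=\chi^1_\e\nabla\bphi^1_\e\stto1_{Y^1}\D g^1 .
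\end{equation}
Since $T_\e$ is an isometry, $B_\e(\bphi_\e,\bphi_\e)\to\Es(g)$. By (H2),
\[
 |E_\e(\bphi_\e)-B_\e(\bphi_\e,\bphi_\e)|\le r(s_\e)\|a_\e\nabla\bphi_\e\|^2\to0 .
\]

\step{2}{If $w_\e\wtto(0,0)$, then $B_\e(\bphi_\e,w_\e)\to0$.}
After unfolding,
\[
 B_\e(\bphi_\e,w_\e)
 =\bigl\langle\LL^0T_\e(\chi^0_\e\e^\gamma\nabla\bphi_\e),
   T_\e(\e^\gamma\nabla w_\e)\bigr\rangle
 +\bigl\langle\LL^1T_\e(\chi^1_\e\nabla\bphi_\e),T_\e\nabla w^1_\e\bigr\rangle .
\]
The first term tends to zero: its left factor converges strongly by
\eqref{strains}, and its right factor converges weakly to zero by \eqref{grad}.

In the second term the right factor is bounded, and the left factor converges
strongly to $\sigma_{\nabla g^1(x)}(y)$. This limit is a finite sum of products
$\zeta(x)\sigma_F(y)$ with scalar $\zeta\in L^2(\Omega)$. By density it suffices
to treat one such product with $\zeta\in C_c^\infty(\Omega)$. Then
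\eqref{smooth} and \eqref{div} give
\begin{align*}
 \langle\zeta\sigma_F,T_\e\nabla w^1_\e\rangle
 &=\int_\Omega\zeta\,\sigma_F(x/\e):\nabla w^1_\e\,dx+o(1)\\
 &=-\int_\Omega\sigma_F(x/\e):(w^1_\e\otimes\nabla\zeta)\,dx+o(1).
\end{align*}
This tends to zero, because $\sigma_F(\cdot/\e)$ is bounded in $L^2(\Omega)$ and
$\|w^1_\e\|\to0$ by Rellich's theorem.

\step{3}{Proof of (b) and (d).}
Let $\varphi_\e\wtto g$, so that $w_\e:=\varphi_\e-\bphi_\e\wtto(0,0)$. Fix
$\eta>0$. Since $s_\e\to0$, for small $\e$ Lemma~\ref{L:key} applies in both
phases with $S=m_\e\nabla\bphi_\e(x)$ and $H=m_\e\nabla w_\e(x)$. We multiply
\eqref{key} by $m_\e^{-2}a_\e^2$ and integrate:
\begin{align*}
 E_\e(\varphi_\e)\ge{}&B_\e(\bphi_\e,\bphi_\e)+2B_\e(\bphi_\e,w_\e)
 +c_0m_\e^{-2}\|a_\e\rho(m_\e\nabla w_\e)\|^2\\
 &-\eta\bigl(\|a_\e\nabla\bphi_\e\|^2+\|a_\e\nabla w_\e\|^2\bigr).
\end{align*}
The first two terms were treated in Steps~1 and~2. For the third we apply
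Lemma~\ref{L:apriori} to $w_\e$. The last bracket is bounded by \eqref{grad},
since weakly convergent sequences in $X$ are bounded. As $\eta$ was arbitrary,
\[
 E_\e(\varphi_\e)\ \ge\ \Es(g)+c\,\|J_\e(\varphi_\e-\bphi_\e)\|_X^2-o(1).
\]
This proves (b). If $E_\e(\varphi_\e)\to\Es(g)$, it also shows that
$\|J_\e(\varphi_\e-\bphi_\e)\|_X\to0$. Then $\varphi_\e$ inherits from $\bphi_\e$
the two convergences in (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have
\[
 m_\e^{-1}\langle\ell_\e,\varphi\rangle
 =\bigl\langle T_\e(m_\e^{-1}\e^{1-\gamma}\chi^0_\e\ell_\e),T_\e\varphi^0\bigr\rangle
 +\langle m_\e^{-1}\ell_\e,\varphi^1\rangle .
\]
Weak convergence in $L^2(\Omega)$ implies strong convergence in $H^{-1}(\Omega)$.
So \eqref{loads} and Lemma~\ref{L:apriori} give, uniformly in $\varphi$,
\begin{equation}\label{work}
 \bigl|m_\e^{-1}\langle\ell_\e,\varphi\rangle-L(J_\e\varphi)\bigr|
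 \le o(1)\|J_\e\varphi\|_X,\qquad
 I_\e(\varphi)\ge c\|J_\e\varphi\|_X^2-C\|J_\e\varphi\|_X .
\end{equation}
Since $I_\e(0)=0$, the infima are bounded, and for almost minimisers
$J_\e\varphi_\e$ is bounded in $X$.

Consider any subsequence along which $\varphi_\e\wtto g_*$ for some $g_*$. For
$g\in X$ with recovery sequence $\bphi_\e$, Theorem~\ref{T1} and \eqref{work}
give
\[
 \Is(g_*)\le\liminf I_\e(\varphi_\e)\le\limsup I_\e(\varphi_\e)
 \le\lim I_\e(\bphi_\e)=\Is(g).
\]
Thus $g_*$ is a minimiser, and the choice $g=g_*$ shows that
$I_\e(\varphi_\e)\to\Is(g_*)$. Applying Lemma~\ref{L:apriori} to $\bphi_\e$, we
see that the quadratic form $\Es$ is coercive:
\begin{equation}\label{coercive}
 \Es(g)\ge c\|g\|_X^2 .
\end{equation}
Hence the minimiser is unique, and these convergences hold for the whole
sequence. By \eqref{work} also $E_\e(\varphi_\e)\to\Es(g_*)$, so
Theorem~\ref{T1}(d) gives \eqref{strong}. Finally, if two sequences have the same
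strong two-scale limit, their difference tends to zero in $L^2$, because $T_\e$
is an isometry. With Poincar\'e's inequality in $\Omega$ this gives
\eqref{expansion}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}: finite strains}

For $v\in H^1_0(Y^0)$ and $z\in X^0$ set
\begin{align*}
 f(v)&:=\int_{Y^0}W^0(I+\nabla v)\,dy, & \F(z)&:=\int_\Omega f(z(x))\,dx,\\
 \bar f(v)&:=\int_{Y^0}\mathcal QW^0(I+\nabla v)\,dy, &
 \Fq(z)&:=\int_\Omega\bar f(z(x))\,dx .
\end{align*}
We use two classical results.

\begin{relaxation}[{\cite[Chapters~8 and~9]{Dacorogna}}]
Let $W^0\ge0$ be continuous, with $c|F|^2-C\le W^0(F)\le C(1+|F|^2)$. Then
$\mathcal QW^0$ is continuous, satisfies the same bounds, and
$0\le\mathcal QW^0\le W^0$. The functional $\bar f$ is sequentially weakly lower
semicontinuous on $H^1_0(Y^0)$. For every $v\in H^1_0(Y^0)$ there are
$v_k\in H^1_0(Y^0)$ with $v_k\to v$ in $L^2(Y^0)$ and $f(v_k)\to\bar f(v)$.
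\end{relaxation}

\begin{selection}[\cite{KRN}]
Let $M$ map a measurable space to the non-empty closed subsets of a complete
separable metric space. If $\{l:M(l)\cap K\ne\emptyset\}$ is measurable for every
closed set $K$, then there is a measurable map $\mu$ with $\mu(l)\in M(l)$ for
all $l$.
\end{selection}

The first result applies by (H1) and \eqref{growth}. By the growth bounds, $\F$
and $\Fq$ are continuous and coercive on $X^0$. By coercivity, $\bar f$ is also
lower semicontinuous under convergence in $L^2(Y^0)$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Write $E^1_\e(v):=\e^{-2\gamma}\int_{\Omega^1_\e}W^1(I+\e^\gamma\nabla v)\,dx$.

\step{1}{Decoupling.}
Suppose that $J_\e\varphi_\e$ is bounded in $X$. The pores contribute
$\int_{\Omega^0_\e}W^0(I+\e\nabla\varphi^0_\e+\e^\gamma\nabla\varphi^1_\e)\,dx$
to $E_\e(\varphi_\e)$. By \eqref{growth}, dropping $\e^\gamma\nabla\varphi^1_\e$
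changes this by $O(\e^\gamma)$. After unfolding, the remaining integral is that
of $f(T_\e\varphi^0_\e(x))$ over the interior cells. The rest of $\Omega$ has
measure $o(1)$, and $T_\e\varphi^0_\e=0$ there. Hence
\begin{equation}\label{split}
 E_\e(\varphi_\e)=\F(T_\e\varphi^0_\e)+E^1_\e(\varphi^1_\e)+o(1).
\end{equation}

\step{2}{The matrix.}
We apply Theorem~\ref{T1} with the same $m_\e=\e^\gamma$, but with contrast
exponent $\gamma/2$ and soft density $|F-I|^2$. The rescaled energy of this
auxiliary composite is
$E^1_\e(\varphi)+\e^\gamma\|\chi^0_\e\nabla\varphi\|^2$. If $P_\e v_\e=0$ and
$v_\e\wto g^1$ in $H^1_0(\Omega)$, then $v_\e\wtto(0,g^1)$ and the second summand
tends to zero. Thus Theorem~\ref{T1}(b) gives
\begin{equation}\label{matrix}
 \liminf E^1_\e(v_\e)\ge\int_\Omega\Qh(\nabla g^1)\,dx .
\end{equation}
Let $\bphi_\e$ be an auxiliary recovery sequence for $(0,g^1)$, and put
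$\bar v_\e:=\bphi^1_\e$. Then $P_\e\bar v_\e=0$, $\bar v_\e\wto g^1$ and
$E^1_\e(\bar v_\e)=E^1_\e(\bphi_\e)$. With \eqref{matrix} this shows that
$E^1_\e(\bar v_\e)\to\int_\Omega\Qh(\nabla g^1)\,dx$.

\step{3}{Proof of (a) and (b).}
In (a), $z_\e:=T_\e\varphi^0_\e$ converges to $g^0$ in $L^2$. Pass to a
subsequence that realises $\liminf\Fq(z_\e)$ and satisfies $z_\e(x)\to g^0(x)$ in
$L^2(Y^0)$ for a.e.\ $x$. Fatou's lemma gives $\liminf\Fq(z_\e)\ge\Fq(g^0)$. Since
$\F\ge\Fq$, part (a) follows from \eqref{split} and \eqref{matrix}.

For (b) consider the continuous function
$\kappa(z):=\|z-g^0\|+|\F(z)-\Fq(g^0)|$ on $X^0$. Its infimum is zero: approximate
$g^0$ in $X^0$ by a function that takes finitely many values in $H^1_0(Y^0)$, and
apply the relaxation theorem to each value. By Lemma~\ref{L:approx}, every
$z\in X^0$ is a strong limit of elements of $T_\e H^1_0(\Omega^0_\e)$. So the
infimum of $\kappa$ over this subspace tends to zero, and we can choose
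$u_\e\in H^1_0(\Omega^0_\e)$ with $\kappa(T_\e u_\e)\to0$. By coercivity of $\F$,
also $T_\e u_\e\wto g^0$ in $X^0$. In view of \eqref{split} and Step~2,
$\varphi_\e:=\e^{1-\gamma}u_\e+\bar v_\e$ has the required properties.

\step{4}{Convergence of the infima.}
The bounds \eqref{work} use only (H1) and \eqref{loads}, so they remain valid.
The sequence in (b) therefore satisfies $I_\e(\varphi_\e)\to\Ifin(g)$, and
$\limsup\,\inf I_\e\le\inf\Ifin$.

Conversely, let $\varphi_\e$ be almost minimisers. As $I_\e(0)\le|\Omega|W^0(I)$,
the sequence $J_\e\varphi_\e$ is bounded. Pass to a subsequence that realises
$\liminf I_\e(\varphi_\e)$ and along which $\varphi^1_\e\wto g^1$ for some $g^1$.
By \eqref{split}, \eqref{matrix}, \eqref{work} and $\F\ge\Fq$,
\[
 I_\e(\varphi_\e)\ge\Ifin(T_\e\varphi^0_\e,g^1)-o(1)\ge\inf\Ifin-o(1).
\]

\step{5}{Existence of a minimiser.}
The variables $g^0$ and $g^1$ decouple in $\Ifin$. The problem for $g^1$ is
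quadratic, and it is coercive by \eqref{coercive} for the auxiliary composite. So
it has a solution.

For $l\in L^2(Y^0)$ let $M(l)$ be the set of minimisers of
$\bar f(v)-\int_{Y^0}l\cdot v\,dy$ in $H^1_0(Y^0)$. It is non-empty by the direct
method. Comparison with $v=0$ gives
$\|v\|_{H^1_0(Y^0)}\lesssim1+\|l\|_{L^2(Y^0)}$ for $v\in M(l)$. If $l_k\to l$ in
$L^2(Y^0)$ and $v_k\in M(l_k)$, a subsequence of $v_k$ therefore converges weakly
in $H^1_0(Y^0)$ and strongly in $L^2(Y^0)$. Its limit lies in $M(l)$ by lower
semicontinuity. Hence $M(l)$ is closed in $L^2(Y^0)$, and
$\{l:M(l)\cap K\ne\emptyset\}$ is closed for every closed $K\subset L^2(Y^0)$.

Let $\mu$ be a Borel selection of $M$, and put $g^0_*(x):=\mu(\ell^0(x,\cdot))$.
This map is measurable into $L^2(Y^0)$, hence into $H^1_0(Y^0)$ by Pettis'
theorem. It belongs to $X^0$ by the bound above. As it minimises for a.e.\ $x$,
it solves the problem for $g^0$.
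\end{proof}

\begin{remark}\label{R:counter}
In \cite[Theorem~3(c)]{CCN} the last sequence is stated to satisfy
$\varphi_\e\stto g_*$, which includes strong two-scale convergence of
$\e\nabla\varphi^0_\e$. The proof given there yields the convergence in our
Theorem~\ref{T3}(b), and the stronger property is false in general. Take
\[
 W^0(I+G):=1+\min_\pm|G\pm e_1\otimes e_1|^2,\qquad
 \ell_\e:=\e^\gamma|\Omega^1_\e|^{-1/2}\chi^1_\e\,e_1 .
\]
These data meet the finite strain hypotheses of \cite{CCN}, with $\ell^0=0$. By
rank-one convexity $\mathcal QW^0\ge1=\mathcal QW^0(I)$, so every minimiser has
$\Fq(g^0_*)=|\Omega||Y^0|$. Suppose that $\varphi_\e\stto g_*$ and
$I_\e(\varphi_\e)\to\Ifin(g_*)$. Then \eqref{split}, \eqref{matrix} and the
continuity of $\F$ give $\F(g^0_*)\le|\Omega||Y^0|$. Hence
$\nabla_yg^0_*\in\{\pm e_1\otimes e_1\}$ a.e.\ in $\Omega\times Y^0$. But then
$\partial_{y_2}g^0_*=0$, which forces $g^0_*=0$, a contradiction.
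\end{remark}

\begin{thebibliography}{99}

\bibitem{ADD} V.~Agostiniani, G.~Dal Maso, A.~DeSimone, Linear elasticity
obtained from finite elasticity by $\Gamma$-convergence under weak coerciveness
conditions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{29}
(2012), 715--735.

\bibitem{Allaire} G.~Allaire, Homogenization and two-scale convergence.
\emph{SIAM J. Math. Anal.} \textbf{23} (1992), 1482--1518.

\bibitem{CC} M.~Cherdantsev, K.~D.~Cherednichenko, Two-scale
$\Gamma$-convergence of integral functionals and its application to
homogenisation of nonlinear high-contrast periodic composites.
\emph{Arch. Ration. Mech. Anal.} \textbf{204} (2012), 445--478.

\bibitem{CCN} M.~Cherdantsev, K.~Cherednichenko, S.~Neukamm, High contrast
homogenisation in nonlinear elasticity under small loads.
\emph{Asymptot. Anal.} \textbf{104} (2017), 67--102. Statements are numbered as
in arXiv:1303.1224.

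\bibitem{CDG} D.~Cioranescu, A.~Damlamian, G.~Griso, The periodic unfolding
method in homogenization. \emph{SIAM J. Math. Anal.} \textbf{40} (2008),
1585--1620.

\bibitem{CDKM} S.~Conti, G.~Dolzmann, B.~Kirchheim, S.~M\"uller, Sufficient
conditions for the validity of the Cauchy--Born rule close to $\SO(n)$.
\emph{J. Eur. Math. Soc.} \textbf{8} (2006), 515--530.

\bibitem{Dacorogna} B.~Dacorogna, \emph{Direct Methods in the Calculus of
Variations}, 2nd ed. Springer, 2008.

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, Linearized elasticity as
$\Gamma$-limit of finite elasticity. \emph{Set-Valued Anal.} \textbf{10} (2002),
165--183.

\bibitem{DGP} E.~Davoli, C.~Gavioli, V.~Pagliari, Homogenization of
high-contrast media in finite-strain elastoplasticity.
\emph{Nonlinear Anal. Real World Appl.} (2025).

\bibitem{DKP} E.~Davoli, M.~Kru\v z\'ik, V.~Pagliari, Homogenization of
high-contrast composites under differential constraints. arXiv:2104.11306.

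\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three-dimensional
elasticity. \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 1461--1506.

\bibitem{FT} G.~Friesecke, F.~Theil, Validity and failure of the Cauchy--Born
hypothesis in a two-dimensional mass-spring lattice. \emph{J. Nonlinear Sci.}
\textbf{12} (2002), 445--478.

\bibitem{KRN} K.~Kuratowski, C.~Ryll-Nardzewski, A general theorem on selectors.
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{13}
(1965), 397--403.

\bibitem{MN} S.~M\"uller, S.~Neukamm, On the commutability of homogenization and
linearization in finite elasticity. \emph{Arch. Ration. Mech. Anal.}
\textbf{201} (2011), 465--500.

\bibitem{MT} F.~Murat, L.~Tartar, $H$-convergence. In \emph{Topics in the
Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

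\bibitem{NR} S.~Neukamm, K.~Richter, Linearization and homogenization of
nonlinear elasticity close to stress-free joints. arXiv:2406.04831.

\bibitem{NS} S.~Neukamm, M.~Sch\"affner, Quantitative homogenization in nonlinear
elasticity for small loads. \emph{Arch. Ration. Mech. Anal.} \textbf{230}
(2018), 343--396.

\bibitem{Nguetseng} G.~Nguetseng, A general convergence result for a functional
related to the theory of homogenization. \emph{SIAM J. Math. Anal.} \textbf{20}
(1989), 608--623.

\end{thebibliography}
\end{document}
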